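\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\om}{\Omega}
\newcommand{\g}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Nonexistence of stationary compressible flows]
{Nonexistence of stationary solutions to the compressible Navier-Stokes and Cahn-Hilliard-Navier-Stokes equations with non-monotone pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
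The stationary compressible Navier-Stokes equations are considered in an arbitrary three-dimensional bounded domain, with a pressure that grows at least like $\rho^\g$, $\g>1$. We prove that if the pressure at the mean density is lower than the pressure of the vacuum, then there are smooth compactly supported forces for which no weak solution exists. This applies to the van der Waals law at low temperatures, where for a suitable mass the forces can be arbitrarily small. The same obstruction occurs in the stationary Cahn-Hilliard-Navier-Stokes system, and shows that the existence theorem of Liang and Wang is false without an additional assumption on the mixing energy. Solutions of the evolutionary Navier-Stokes equations do exist for these forces, but their density leaves every compact set. The proof rests on a weakly mixing velocity field which every stationary weak solution is forced to follow.
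\end{abstract}

\maketitle

\section{Introduction}

This paper concerns steady motions of a viscous compressible fluid that can separate into phases. In a bounded domain $\om\subset\R^3$, the stationary form of the diffuse interface model of Abels-Feireisl \cite{AF}, which goes back to Lowengrub-Truskinovsky \cite{LT}, is
\begin{equation}\label{ch}
\left\{\begin{aligned}
&\div(\rho u)=0,\\
&\div(\rho u\otimes u)=\div(\mathbb S_{ns}+\mathbb S_c-p\mathbb I)+\rho g_1+g_2,\\
&\div(\rho uc)=\Delta\mu,\\
&\rho\mu=\rho\,\p_cf(\rho,c)-\Delta c.
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$, the concentration difference $c$ and the chemical potential $\mu$. The forces $g_1,g_2$ are given, and
\[
\mathbb S_{ns}=\lambda_1(\na u+(\na u)^\top)+\lambda_2\div u\,\mathbb I,\qquad
\mathbb S_c=-\na c\otimes\na c+\tfrac12|\na c|^2\mathbb I,
\]
with constants $\lambda_1>0$, $2\lambda_1+3\lambda_2\ge0$. As in Liang-Wang \cite{LW}, the free energy and the pressure are
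\begin{equation}\label{f}
f=\rho^{\g-1}+H_1(c)\ln\rho+H_2(c),\qquad p=\rho^2\p_\rho f=(\g-1)\rho^\g+H_1(c)\rho,
\end{equation}
where $H_i\in C^1(\R)$ and $|H_i|+|H_i'|\le\overline H$. The boundary conditions and the masses are prescribed:
\begin{equation}\label{bc}
u=0,\quad \frac{\p c}{\p n}=\frac{\p\mu}{\p n}=0\ \text{ on }\p\om,\qquad
\int_\om\rho=m_1>0,\quad\int_\om\rho c=m_2.
\end{equation}
For constant $c$, the first two equations become the barotropic Navier-Stokes problem
\begin{equation}\label{ns}
\left\{\begin{aligned}
&\div(\rho u)=0,\\
&\div(\rho u\otimes u)+\na p(\rho)=\div\mathbb S_{ns}+\rho g_1+g_2,\\
&u|_{\p\om}=0,\qquad \textstyle\int_\om\rho=m_1.
\end{aligned}\right.
\end{equation}
We study \eqref{ns} for a general pressure law. We assume that, for some $\rho_\infty\in(0,\infty]$, $\g>1$ and $a_1,a_2>0$,
\begin{equation}\label{P}
p\in C([0,\rho_\infty)),\qquad p(0)=0,\qquad \lim_{z\to\rho_\infty}p(z)=\infty,\qquad p(z)\ge a_1z^\g-a_2.
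\end{equation}
The main example is the van der Waals isotherm, which in suitable units is
\begin{equation}\label{vdw}
p(z)=\frac{\vartheta z}{1-z}-z^2,\qquad 0\le z<1.
\end{equation}
It is non-monotone below the critical temperature $\vartheta_c=\frac8{27}$. For $0<\vartheta<\frac{27}{32}\vartheta_c$ it takes negative values, which describe a liquid under tension.

For $p=\rho^\g$, weak solutions of \eqref{ns} with large forces were constructed by Lions \cite{Li} when $\g>\frac53$. The exponent was lowered in several steps, down to $\g>1$; see \cite{NS,FSW,JZ,PW}. Other increasing pressure laws are treated in \cite{FN} and, for the Stokes system, in \cite{FGL}. All these proofs use the monotonicity of $p$ to obtain compactness of the density. For the evolutionary equations monotonicity is not needed, as was shown by Feireisl \cite{F02} and Bresch-Jabin \cite{BJ}. Their methods propagate the compactness of the initial density, and Bresch-Burtea \cite{BB} point out that this idea does not seem to carry over to stationary problems. For non-monotone pressures we also mention the one-dimensional phase transitions studied in \cite{CHN} and the oscillating time-dependent solutions of Tzavaras \cite{Tz}. Such oscillations show a lack of compactness, but do not exclude existence. For the system \eqref{ch}-\eqref{bc}, existence for all bounded forces, all masses and $\g>2$ is asserted in \cite[Theorem 1.1]{LW} with no condition on the sign of $H_1$, and hence for non-monotone pressures. The sequel \cite{LW2} considers $\g>\frac43$ with $g_2=0$, and \cite{LLSW} considers a singular potential with $H_1$ a positive constant.

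We show that the stationary theory, unlike the evolutionary one, cannot be extended to general non-monotone pressures, because solutions need not exist.

We write $\int h=\int_\om h\,dx$, denote the norm of $L^q(\om)$ by $\|\cdot\|_q$ and the mean of $h$ over a set $G$ by $(h)_G$, and set
\[
\rho_0=\frac{m_1}{|\om|},\qquad c_0=\frac{m_2}{m_1},\qquad
\A(u,w)=\int\lambda_1\na u:\na w+(\lambda_1+\lambda_2)\div u\div w .
\]
For $u,w\in H^1_0$ one has $\A(u,w)=\int\mathbb S_{ns}:\na w$ and $\A(w,w)\ge\lambda_1\|\na w\|_2^2$. Since our results are negative, we use a wide notion of solution. In particular, no renormalization is required.

\begin{definition}\label{def}
(i) A pair $(\rho,u)$ is a weak solution of \eqref{ns} if $0\le\rho<\rho_\infty$ a.e., $\int\rho=m_1$, $u\in H^1_0(\om,\R^3)$, the functions $p(\rho)$ and $\rho|u|^2$ are integrable, the equations hold in $\mathcal D'(\om)$, and
\[
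\A(u,u)\le\int(\rho g_1+g_2)\cdot u.
\]
(ii) Let $\g>2$. A quadruple $(\rho,u,\mu,c)\in L^\g\times H^1_0\times H^1\times H^1$ with $\rho\ge0$, $\int\rho=m_1$ and $\int\rho c=m_2$ is a weak solution of \eqref{ch}-\eqref{bc} if the first three equations hold in $\mathcal D'(\om)$,
\begin{equation}\label{ceq}
\int\na c\cdot\na\phi=\int\rho(\mu-\p_cf)\phi\qquad\text{for all }\phi\in C^\infty(\overline\om),
\end{equation}
and
\[
\A(u,u)+\|\na\mu\|_2^2\le\int(\rho g_1+g_2)\cdot u.
\]
\end{definition}

The weak solutions of \cite[Definition 1.1]{LW} belong to the class (ii). Our main result is the following.

\begin{theorem}\label{t1}
Let $\om\subset\R^3$ be a bounded domain and let $p$ satisfy \eqref{P}.

{\rm(i)} Let $I\subset(0,\rho_\infty)$ be a compact set on which $p<0$. Then there are $g_1,g_2\in C_0^\infty(\om,\R^3)$ such that \eqref{ns} has no weak solution for any mass with $\rho_0\in I$.

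{\rm(ii)} Suppose that $p$ attains its minimum at a single point $\rho_s>0$, is $C^2$ near $\rho_s$, and $p''(\rho_s)>0$. Then for $I=\{\rho_s\}$ the forces in {\rm(i)} can be chosen arbitrarily small in any given $C^k$ norm.
\end{theorem}

Both parts apply to \eqref{vdw} with $0<\vartheta<\frac{27}{32}\vartheta_c$; for (ii), note that $p'$ is strictly convex. For the diffuse interface model we prove the next theorem.

\begin{theorem}\label{t2}
Let $\om\subset\R^3$ be a bounded $C^2$ domain, let $\g>2$, and assume that
\begin{equation}\label{neg}
(\g-1)\rho_0^{\g-1}+H_1(c_0)<0.
\end{equation}
There are $L>0$ and $g_1,g_2\in C_0^\infty(\om,\R^3)$, depending only on $\om$, $\g$, $\lambda_1$, $\lambda_2$, $m_1$, $\overline H$ and $H_1(c_0)$, such that \eqref{ch}-\eqref{bc} has no weak solution whenever
\begin{equation}\label{L}
|H_1'(c)|\le L|c-c_0|,\qquad \big(H_2'(c)-H_2'(c_0)\big)(c-c_0)\ge-L|c-c_0|^2\qquad(c\in\R).
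\end{equation}
\end{theorem}

\begin{remark}
Take $\om$ a ball, $\g=3$, $H_1\equiv-1$, $H_2\equiv0$, $m_1=\frac12|\om|$ and $m_2=0$. These data satisfy the hypotheses of both Theorem \ref{t2} and \cite[Theorem 1.1]{LW}, so the latter is false as stated. In \cite{LW} the general case is reduced to $H_1>0$ by splitting a bounded term off the pressure. That term is harmless in the energy estimates. It is omitted, however, in the proof of strong convergence of the density, where $H_1\ge0$ is used. Our example does not concern the case $H_1\ge0$.
\end{remark}

A non-monotone pressure need not be negative anywhere. In that case our construction still excludes every steady state made of stable or metastable phases.

\begin{theorem}\label{t3}
Let $\om\subset\R^3$ be a bounded domain, let $p$ satisfy \eqref{P}, let $I\subset(0,\rho_\infty)$ be compact, and let $\eta>0$. There are an open set $D\subset\om$ with $|\om\setminus D|\le\eta$ and forces $g_1,g_2\in C_0^\infty(\om,\R^3)$, arbitrarily small in any given $C^k$ norm, with the following property. For every weak solution of \eqref{ns} with $\rho_0\in I$, the density equals a constant $\rho_D$ a.e.\ in $D$, and $|\rho_D-\rho_0|\le\eta$.
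\end{theorem}

In particular, if $p$ decreases on an open interval containing $\rho_0$, then for suitable small forces no weak solution avoids this spinodal interval. This covers \eqref{vdw} at all subcritical temperatures. Finally, in Theorem \ref{t5} we describe what the evolution does when there is no steady state: the velocity settles down, while the density has no compactness as $t\to\infty$.

\begin{remark}
Our forces are special, and both $g_1$ and $g_2$ are used. We do not decide whether nonexistence can occur with $g_2=0$. Nor do we decide whether \eqref{ns} is always solvable for a nonnegative non-monotone pressure when densities in the spinodal interval are accepted.
\end{remark}

We now describe the proof. The forces are
\begin{equation}\label{g}
g_1=U\cdot\na U+\na\Phi,\qquad g_2=-\lambda_1\Delta U.
\end{equation}
Here $U$ is a small, smooth, divergence-free field whose flow is weakly mixing on a set $D$ that fills most of $\om$, and $\Phi$ is supported in a small ball where $U=0$. There are three steps.

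(1) Every weak solution has $u=U$. The term $U\cdot\na U$ in $g_1$ cancels the inertia of $U$ whatever the density is, and the pressure does no work on $U$. Hence the relative energy inequality contains no pressure term and can be closed without monotonicity.

(2) The continuity equation and ergodicity then make the density constant on $D$. By the mass constraint this constant is close to $\rho_0$, so the fluid in $D$ is under tension.

(3) The momentum equation reduces to $\na p(\rho)=\rho\na\Phi$. The tension grows towards the center of the ball, so no vacuum can occur there. If $\Phi$ varies enough, the pressure must then fall below $\min p$, which is impossible.

Several tools are borrowed. Smooth ergodic volume-preserving flows in dimension three are due to Anosov \cite{An}. We construct the version we need by the conjugation method of Anosov-Katok \cite{AK}, in the Baire category form of Fathi-Herman \cite{FH}. The weighted estimates needed for $\g$ near $1$ follow the ideas of \cite{FSW,JZ,PW}. The relative energy computation is the one familiar from weak-strong uniqueness (cf.\ \cite{FJN}). What is new, to our knowledge, is the rigidity produced by \eqref{g} and the use of ergodicity as an obstruction to existence.

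Section 2 contains the construction of the stirring field. In Section 3 we prove estimates valid for all weak solutions. Theorems \ref{t1}-\ref{t3} are proved in Section 4, and the evolutionary problem is treated in Section 5.

\section{Construction of the stirring field}

The purpose of this section is to prove the following result.

\begin{theorem}\label{mix}
Let $D\subset\R^3$ be a bounded domain. There is a field $v\in C^\infty(\R^3,\R^3)$, with $\div v=0$ and $v=0$ outside $D$, whose flow $X_t$ satisfies, for some sequence $t_n>0$,
\begin{equation}\label{wm}
\big((\phi\circ X_{t_n})\psi\big)_D\to(\phi)_D(\psi)_D\qquad\text{for all }\phi,\psi\in L^2(D).
\end{equation}
In particular, every invariant function in $L^1(D)$ is constant.
\end{theorem}

\begin{proof}
The last assertion follows by taking for $\phi=\psi$ the characteristic function of a superlevel set. We construct $v$ in five steps. Let $\T=\R/\mathbb Z$ and $Q=(0,1)\times\T^2$, with coordinates $(s,y,z)$.

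\smallskip
{\it Step 1. Coordinates.}
Give $D$ a complete Riemannian metric. The cut locus of a point is a closed null set, and its complement is diffeomorphic to a star-shaped open set, hence to $\R^3$. Removing from $\R^3$ an axis and a circle around it leaves a set diffeomorphic to $Q$. We thus have a diffeomorphism from $Q$ onto an open set $D'\subset D$ of full measure. Write the modulus of its Jacobian as $|D|j$, so that $j>0$ and $\int_Qj=1$. The triangular map
\[
(s,y,z)\mapsto\left(\int_0^s\!\!\int_{\T^2}j,\quad
\frac{\int_0^y\int_\T j(s,\cdot,\cdot)}{\int_{\T^2}j(s,\cdot,\cdot)},\quad
\frac{\int_0^zj(s,y,\cdot)}{\int_\T j(s,y,\cdot)}\right)
\]
is a diffeomorphism of $Q$ with Jacobian $j$. Composing with its inverse, we obtain a diffeomorphism $Q\to D'$ whose Jacobian has constant modulus. Any such diffeomorphism will be called a chart.

\smallskip
{\it Step 2. A complete metric space.}
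Let $\mathcal P$ be the set of fields which vanish outside $D'$ and have, in some chart, the form
\[
a(s,y)\p_z,\qquad 0\le a\in C_0^\infty((0,1)\times\T).
\]
They are smooth and divergence-free. Let $\mathcal X$ be the closure of $\mathcal P$ in $C^\infty(\R^3,\R^3)$. Choose continuous functions $\phi_1,\phi_2,\dots$ with compact support in $D'$ which are dense in $L^2(D)$. Let $\mathcal O_n$ be the set of $v\in\mathcal X$ for which there is $t>0$ with
\[
\big|\big((\phi_i\circ X_t)\phi_k\big)_D-(\phi_i)_D(\phi_k)_D\big|<\frac1n,\qquad 1\le i,k\le n.
\]
The sets $\mathcal O_n$ are open, and every field in their intersection satisfies \eqref{wm}. By Baire's theorem it suffices to approximate a given $v=a\p_z\in\mathcal P$ by elements of $\mathcal O_n$. Fix a small $\eta>0$. Below, $C$ depends only on $\max_{i\le n}\sup|\phi_i|$.

\smallskip
{\it Step 3. Equidistribution of the tori $\{s\}\times\T^2$.}
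There is an area-preserving diffeomorphism $W=(W_1,W_2)$ of $[0,1]^2$ which is the identity near the boundary and equals the quarter turn $(s,y)\mapsto(1-y,s)$ outside a set of area $\eta$. Indeed, consider the level curves of $(s-\frac12)^{2m}+(y-\frac12)^{2m}$, and let $S(s,y)$ be the area enclosed by the curve through $(s,y)$. The orbits of $\na^\perp S$ have period one, so by symmetry its time-$\frac14$ map is the quarter turn. Take $m$ large, multiply $\na^\perp S$ by a cut-off function of $S$ vanishing near the center and near the boundary of the square, and let $W$ be the time-$\frac14$ map of this field.

For $N\in\mathbb N$ define an area-preserving diffeomorphism of $(0,1)\times\T$ by
\[
\Psi_N\Big(s,\frac{l+y}N\Big)=\Big(W_1(s,y),\frac{l+W_2(s,y)}N\Big),\qquad l=0,\dots,N-1,\quad y\in[0,1].
\]
If $F$ is continuous with compact support in $(0,1)\times\T$, the convergence of Riemann sums gives
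\[
\int_\T F(\Psi_N(s,y))\,dy\to\int_0^1\!\!\int_\T F(W_1(s,y),y')\,dy'\,dy\qquad(N\to\infty),
\]
uniformly in $s$. The limit differs from the mean of $F$ by at most $2\eta\sup|F|$ in $L^1(0,1)$. We apply this to $F=\int_\T\phi_i\,dz$ and compose the chart with $\Psi_N\times\mathrm{id}$, for $N$ large. The field $v$ is unchanged and still has the form $a\p_z$. In the new chart,
\begin{equation}\label{equi}
\int_0^1|\bar\phi_i(s)-(\phi_i)_D|\,ds\le C\eta,\qquad \bar\phi_i(s):=\int_{\T^2}\phi_i(s,y,z)\,dy\,dz,\quad i\le n.
\end{equation}

\smallskip
{\it Step 4. The perturbation.}
Let $J\subset(0,1)$ be a compact interval of length greater than $1-\eta$, such that $\operatorname{supp}a$ lies in the interior of $J\times\T$. Add to $a$ a nonnegative function of $s$ in $C_0^\infty(0,1)$, as small as we wish in $C^\infty$, which is positive and affine on $J$. We keep the notation $a$ for the sum and put $\bar a(s)=\int_\T a\,dy$. Avoiding countably many values of the slope, we can arrange that
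\[
a>0\ \text{ on }J\times\T,\qquad \bar a'\ne0\ \text{ a.e.\ in }J.
\]
Set $h(s,y)=\bar a(s)^{-1}\int_0^ya(s,y')\,dy'$ for $s\in J$, and $h(s,y)=y$ otherwise. Since $a=\bar a$ outside $J$ and near its endpoints, $h$ is smooth. Moreover $\bar a\,\p_yh=a$ and $h(s,y+1)=h(s,y)+1$. For $q\in\mathbb N$ let
\[
v_q=a\,\p_z+q^{-1}\bar a(s)\,\p_y,\qquad z'=z-qh(s,y)\in\T.
\]
Then $z'$ is constant along $v_q$. In the chart $(s,z',y)$ we therefore have $v_q=q^{-1}\bar a(s)\p_y$, so $v_q\in\mathcal P$. Also $v_q\to a\p_z$ in $C^\infty$ as $q\to\infty$. It remains to show that $v_q\in\mathcal O_n$ for all large $q$.

\smallskip
{\it Step 5. Correlations.}
In the chart $(s,z',y)$ the flow of $v_q$ is $y\mapsto y+t\bar a(s)/q$. Expand $\phi_i$ and $\phi_k$ in Fourier series in $y$. The contribution of $\{s\in J\}$ to $((\phi_i\circ X_t)\phi_k)_D$ is then
\[
\sum_{l\in\mathbb Z}\int_Je^{2\pi\mathrm i\,lt\bar a(s)/q}\,d_l(s)\,ds,\qquad\text{where }\ \sum_l\|d_l\|_{L^1(J)}<\infty .
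\]
Since $\bar a'\ne0$ a.e., the terms with $l\neq0$ tend to zero as $t\to\infty$, by the Riemann-Lebesgue lemma. The term $l=0$ equals $\int_J\int_\T\phi_i^q\phi_k^q\,dz'\,ds$, where, in the chart of Step 3,
\[
\phi_i^q(s,z')=\int_\T\phi_i\big(s,y,z'+qh(s,y)\big)\,dy.
\]
For $s\in J$ we have $\p_yh>0$. Approximating $\phi_i$ uniformly by trigonometric polynomials in $z$ and using the Riemann-Lebesgue lemma again, we get $\phi_i^q(s,z')\to\bar\phi_i(s)$ as $q\to\infty$. The set $\{s\notin J\}$ contributes at most $C\eta$. Hence, by \eqref{equi},
\[
\limsup_{q\to\infty}\,\limsup_{t\to\infty}\big|\big((\phi_i\circ X_t)\phi_k\big)_D-(\phi_i)_D(\phi_k)_D\big|\le C\eta .
\]
Choosing $\eta$ with $C\eta<1/n$ completes the proof.
\end{proof}

\section{Uniform estimates for weak solutions}

In this section we prove bounds which hold for every weak solution, however it was obtained. We use the Ne\v cas inequality, which is dual to the estimate for the Bogovskii operator (cf.\ \cite[Chapter 3]{NS}). It states that if $G$ is a bounded Lipschitz domain, $1<q<\infty$, $h\in L^1(G)$ and $\na h\in W^{-1,q}(G)$, then $\|h-(h)_G\|_{L^q(G)}\le C\|\na h\|_{W^{-1,q}(G)}$. Consequently, if $|h|\le k$ on a subset of $G$ of measure at least $1/k$, then
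\begin{equation}\label{necas}
\|h\|_{L^q(G)}\le C(G,q,k)\big(1+\|\na h\|_{W^{-1,q}(G)}\big).
\end{equation}
We also use the embedding $L^1(G)\subset W^{-1,q}(G)$, valid for $q<\frac32$.

\begin{lemma}\label{l1}
Let $p$ satisfy \eqref{P}, let $\Gamma,M>0$, and let $K\subset\om$ be a compact set of positive measure with $M/|K|<\rho_\infty$. There is a constant $C_*$ with the following property. If $m_1\le M$, and $g_1,g_2$ are supported in $K$ and bounded by $\Gamma$, then every weak solution of \eqref{ns} satisfies
\begin{equation}\label{hardy}
\int_K\rho|w|^2\le C_*\|\na w\|_2^2\qquad\text{for all }w\in H_0^1(\om,\R^3).
\end{equation}
\end{lemma}

\begin{proof}
Choose a smooth domain $\omega$ with $K\subset\omega\Subset\om$. Choose $\zeta\in C^\infty(\overline\omega)$ with $0<\zeta\le1$ in $\omega$, and $\zeta=0$, $\na\zeta\ne0$ on $\p\omega$, and extend it by zero. Put
\[
P=p(\rho)+a_2\ge a_1\rho^\g,\qquad\tau=P+\rho|u|^2,\qquad E=1+\|\na u\|_2,\qquad T=E+\int\zeta^2\tau.
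\]
Then $1\le T<\infty$. The momentum equation gives
\begin{equation}\label{test}
\Big|\int(\rho u\otimes u+P\mathbb I):\na\xi\Big|\le CE\big(\|\na\xi\|_2+\|\xi\|_\infty\big),\qquad\xi\in C_0^1(\om,\R^3).
\end{equation}

{\it Step 1.}
Let $\beta=\frac34+\frac1{4\g}\in(\frac1\g,1)$, $x^*\in\om$, and $r_\sigma=(|x-x^*|^2+\sigma^2)^{1/2}$. Take $\xi=\zeta^3(x-x^*)r_\sigma^{-\beta}$ in \eqref{test}. The gradient of $(x-x^*)r_\sigma^{-\beta}$ is symmetric, with eigenvalues between $(1-\beta)r_\sigma^{-\beta}$ and $r_\sigma^{-\beta}$. The term containing $\na\zeta^3$ is at most $C\int\zeta^2\tau$. Letting $\sigma\to0$ and writing $r=|x-x^*|$, we obtain
\[
\int\zeta^3\tau\,r^{-\beta}\le CT.
\]
Since $\rho|u|^{3/2}=(\rho|u|^2)^{3/4}\rho^{1/4}$, we have $\rho(1+|u|^{3/2})\le C(1+\tau^\beta)$. By Young's inequality, $\tau^\beta r^{-1}\le\tau r^{-\beta}+r^{-1-\beta}$. Hence the function $V=\zeta^3\rho(1+|u|^{3/2})$ satisfies
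\[
\sup_{x^*\in\om}\int\frac{V(x)}{|x-x^*|}\,dx\le CT.
\]
If $V\not\equiv0$, let $h>0$ be the Newtonian potential of $V_k=\min(V,k)$. Then $h\le CT$ in $\om$, and for $\phi\in C_0^\infty(\om)$,
\[
\int\frac{V_k\phi^2}h=\int\na h\cdot\na\frac{\phi^2}h\le\int|\na\phi|^2.
\]
Letting $k\to\infty$ and using density, we conclude that
\begin{equation}\label{V}
\int\zeta^3\rho\big(1+|u|^{3/2}\big)|w|^2\le CT\|\na w\|_2^2,\qquad w\in H_0^1(\om,\R^3).
\end{equation}
It thus suffices to bound $T$.

\smallskip
{\it Step 2.}
Let $N=\int\zeta^3\rho|u|^{7/2}$. By \eqref{V}, $N\le CTE^2$. The energy inequality and H\"older's inequality give
\[
E^2\le C\Big(1+\int_K\rho|u|\Big)\le C(1+N^{2/7})\le C(TE^2)^{2/7}.
\]
Therefore
\begin{equation}\label{kin}
E\le CT^{1/5},\qquad N\le CT^{7/5},\qquad\int\zeta^2\rho|u|^2\le m_1^{3/7}N^{4/7}\le CT^{4/5}.
\end{equation}

{\it Step 3.}
The field $\xi=\zeta^3\na\zeta$ satisfies $|\na\xi|\le C\zeta^2$. Moreover $\div\xi\ge C^{-1}\zeta^2$ in $\omega\setminus\omega'$, for some smooth domain $\omega'$ with $K\subset\omega'\Subset\omega$. From \eqref{test} and \eqref{kin},
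\begin{equation}\label{pw}
\int\zeta^2P\le C\|P\|_{L^1(\omega')}+CT^{4/5}.
\end{equation}
For $1<\nu\le\g$ define $q>1$ by $\frac1q=\frac47+\frac3{7\nu}$. Interpolating between $\int\rho\le M$ and $\int_{\omega'}\rho^\g\le CT$, we find
\[
\big\|\rho|u|^2\big\|_{L^q(\omega')}\le CN^{4/7}\|\rho\|_{L^\nu(\omega')}^{3/7}\le CT^{\frac45+\frac{3(1-1/\nu)}{7(\g-1)}}.
\]
Fix $\nu$ so close to $1$ that the last exponent is at most $\frac9{10}$ and $q<\frac32$. Fix also $\rho^\sharp\in(M/|K|,\rho_\infty)$. The set $K\cap\{\rho\le\rho^\sharp\}$ has measure at least $|K|-M/\rho^\sharp>0$, and $P\le C$ on it. So \eqref{necas} and the momentum equation yield
\[
\|P\|_{L^q(\omega')}\le C\Big(E+\big\|\rho|u|^2\big\|_{L^q(\omega')}\Big)\le CT^{9/10}.
\]
Together with \eqref{kin} and \eqref{pw}, this gives $T\le CT^{9/10}$. Hence $T\le C$.
\end{proof}

\begin{lemma}\label{l2}
Let $\om$ be of class $C^2$, let $\g>2$, and let $g_1,g_2$ be bounded by $\Gamma$. There are constants $C_*,L>0$, depending only on $\om,\g,\lambda_1,\lambda_2,m_1,\overline H,\Gamma$, such that every weak solution of \eqref{ch}-\eqref{bc} satisfies $\|\rho\|_\g\le C_*$. If \eqref{L} holds, then also
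\begin{equation}\label{cmu}
\|\na c\|_2\le C_*\|\na\mu\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1.}
Let $Z=(1+\int\rho^\g)^{1/(\g-1)}$. By interpolation, $\|\rho\|_\nu\le CZ^{1-1/\nu}$ for $1\le\nu\le\g$. The energy inequality gives
\[
\|\na u\|_2+\|\na\mu\|_2\le C(1+\|\rho\|_{6/5})\le CZ^{1/6}.
\]
If $h\in H^1(\om)$ and $\int\rho h=0$, then $(h)_\om=-m_1^{-1}\int\rho(h-(h)_\om)$, and so
\begin{equation}\label{poin}
\|h\|_6\le CZ^{1/6}\|\na h\|_2,\qquad
\int\rho h^2\le\int\rho\big(h-(h)_\om\big)^2\le CZ^{1/3}\|\na h\|_2^2.
\end{equation}
This applies to $c-c_0$ and to $\tilde\mu=\mu-m_1^{-1}\int\rho\mu$. By \eqref{f} we have $\rho|\p_cf|^2\le C(1+\rho^{3/2})$ and $\rho|\p_cf|\le C(1+\rho^{4/3})$. Thus
\[
\|\sqrt\rho\,\p_cf\|_2\le CZ^{1/4},\qquad\|\rho\,\p_cf\|_{3/2}\le CZ^{2/3}.
\]
Taking $\phi=1$ in \eqref{ceq} gives $|\int\rho\mu|\le CZ^{1/4}$. Hence $\|\mu\|_6\le CZ^{1/3}$ and $\|\rho\mu\|_{3/2}\le\|\rho\|_2\|\mu\|_6\le CZ^{5/6}$. In particular \eqref{ceq} holds for all $\phi\in H^1(\om)$, and the $W^{2,3/2}$ estimate for the Neumann problem gives $\|\na c\|_3\le CZ$. With $\phi=c-c_0$ we get
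\begin{equation}\label{cc}
\|\na c\|_2^2=\int\rho(\tilde\mu-\p_cf)(c-c_0).
\end{equation}
By \eqref{poin}, the right-hand side is at most $C(Z^{1/3}+Z^{1/4})Z^{1/6}\|\na c\|_2$. Thus $\|\na c\|_2\le CZ^{1/2}$.

\smallskip
{\it Step 2.}
Since $\g>2$, we can choose $q\in(1,\frac65]$ such that $\theta=3(1-\frac1q)<\g-2$. Then
\[
\|\na c\|_{2q}^2\le\|\na c\|_2^{2(1-\theta)}\|\na c\|_3^{2\theta}\le CZ^{1+\theta},\qquad
\big\|\rho|u|^2\big\|_q\le C\|\rho\|_2\|u\|_6^2\le CZ^{5/6}.
\]
The pressure is bounded on $\{\rho\le2\rho_0\}$, a set of measure at least $\frac12|\om|$. By \eqref{necas} and the momentum equation,
\[
Z^{\g-1}\le C(1+\|p\|_q)\le CZ^{1+\theta}.
\]
Hence $Z\le C$, which is the first assertion.

\smallskip
{\it Step 3.}
Assume \eqref{L}. Since $\int\rho(c-c_0)=0$, we may replace $H_2'(c)$ by $H_2'(c)-H_2'(c_0)$ in \eqref{cc}. Using \eqref{poin} and $Z\le C$, we obtain
\begin{align*}
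\|\na c\|_2^2&\le\int\rho|\tilde\mu||c-c_0|+L\int\rho(1+|\ln\rho|)|c-c_0|^2\\
&\le C_1\|\na\mu\|_2\|\na c\|_2+C_1L\|\na c\|_2^2,
\end{align*}
where $C_1$ does not depend on $L$. The choice $L=1/(2C_1)$ gives \eqref{cmu}.
\end{proof}

\section{Rigidity and nonexistence}

In this section we fix the forces and prove Theorems \ref{t1}-\ref{t3}.

Let $p$ satisfy \eqref{P}, let $I\subset(0,\rho_\infty)$ be compact, and let $\eta>0$. Fix $\rho^*\in(\max I,\rho_\infty)$ and put
\[
R=\max\Big\{z\in[0,\rho_\infty):\ p(z)\le\max_{[0,\rho^*]}p\Big\}.
\]
Choose a domain $\om'\Subset\om$ and a ball $B_{2\ell}(x_0)\Subset\om'$ such that the domain $D=\om'\setminus\overline{B_{2\ell}(x_0)}$ satisfies
\begin{equation}\label{D}
|\om|\max I\le\rho^*|D|,\qquad|\om\setminus D|\le\eta,\qquad R\,|\om\setminus D|\le\eta|\om|.
\end{equation}
Let $v$ be given by Theorem \ref{mix} for this $D$. Let $\chi$ be smooth and nonincreasing on $[0,\infty)$, equal to $1$ near $0$ and to $0$ on $[\ell,\infty)$. For $\Lambda\ge0$ and $0<\ep\le1$ we set
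\[
U=\ep v,\qquad\Phi(x)=-\Lambda\chi(|x-x_0|),
\]
and define $g_1,g_2$ by \eqref{g}. These forces are smooth and supported in $K=\overline{\om'}$. They are bounded by a constant $\Gamma$ that does not depend on $\ep$. Note that
\begin{equation}\label{orth}
\div U=0,\qquad U\cdot\na\Phi=0,\qquad\int g_2\cdot w=\A(U,w)\quad\text{for }w\in H_0^1(\om,\R^3).
\end{equation}
The parameters will always be chosen in the order $\eta$, $\Lambda$, $\ep$.

We shall reduce \eqref{ns} to the following problem for a density $0\le\rho<\rho_\infty$ with $p(\rho)\in L^1(\om)$:
\begin{equation}\label{hyd}
\left\{\begin{aligned}
&\na p(\rho)=\rho\na\Phi\quad\text{in }\mathcal D'(\om),\qquad(\rho)_\om=\rho_0\in I,\\
&\rho\text{ equals a constant }\rho_D\text{ a.e.\ in }D.
\end{aligned}\right.
\end{equation}

\begin{pro}\label{rigid}
For each $\Lambda\ge0$ there is $\ep_0>0$ such that the following holds for $0<\ep\le\ep_0$. Every weak solution of \eqref{ns} with $\rho_0\in I$ has $u=U$, and its density solves \eqref{hyd}.
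\end{pro}

\begin{proof}
Let $w=u-U$. Testing the momentum equation with $U$, we get
\[
\A(u,U)=\int\rho(u\cdot\na U)\cdot u+\int(\rho g_1+g_2)\cdot U.
\]
Testing the continuity equation with $\frac12|U|^2$ and with $\Phi$, we get
\[
\int\rho(u\cdot\na U)\cdot U=0,\qquad\int\rho u\cdot\na\Phi=0.
\]
Subtract the first identity from the energy inequality, and use the other two together with \eqref{g} and \eqref{orth}. This gives
\begin{align*}
\A(u,w)&\le\int(\rho g_1+g_2)\cdot w-\int\rho(u\cdot\na U)\cdot w\\
&=\A(U,w)+\int\rho(U\cdot\na U)\cdot w-\int\rho(u\cdot\na U)\cdot w,
\end{align*}
that is,
\begin{equation}\label{rel}
\A(w,w)\le-\int\rho(w\cdot\na U)\cdot w.
\end{equation}
By \eqref{D}, Lemma \ref{l1} applies with $M=|\om|\max I$, and its constant $C_*$ does not depend on $\ep$. Hence
\[
\lambda_1\|\na w\|_2^2\le\ep C_*\|\na v\|_\infty\|\na w\|_2^2,
\]
and $w=0$ when $\ep$ is small.

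Now $\div(\rho v)=0$. Testing with $\phi\circ X_t$, where $\phi\in C_0^\infty(\om)$, shows that $\int\rho\,(\phi\circ X_t)$ does not depend on $t$. So $\rho$ is invariant under the flow, and it is constant on $D$ by Theorem \ref{mix}. Finally, $\div(\rho U\otimes U)=\rho U\cdot\na U$ and $\div\mathbb S_{ns}=\lambda_1\Delta U=-g_2$. The momentum equation therefore becomes $\na p(\rho)=\rho\na\Phi$.
\end{proof}

\begin{lemma}\label{l3}
Let $\Lambda\ge0$ and let $\rho$ solve \eqref{hyd}. Then
\begin{equation}\label{h1}
p(\rho)\le p(\rho_D)\quad\text{a.e.\ in }\om,\qquad|\rho_D-\rho_0|\le\eta,
\end{equation}
and
\begin{equation}\label{h2}
\Lambda\,\min\{z\ge0:\ p(z)\le p(\rho_D)\}\le p(\rho_D)-\min p.
\end{equation}
\end{lemma}

\begin{proof}
We have $p(\rho)\in W^{1,1}(\om)$. Its gradient vanishes in the connected open set $\om\setminus\overline{B_\ell(x_0)}$, which contains $D$. Hence $p(\rho)=p(\rho_D)$ there. A function in $W^{1,1}$ is absolutely continuous along almost every ray from $x_0$, away from $x_0$. So for a.e.\ unit vector $e$ and a.e.\ $s\in(0,2\ell)$,
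\begin{equation}\label{ray}
p\big(\rho(x_0+se)\big)=p(\rho_D)-\Lambda\int_s^{2\ell}\rho(x_0+s'e)\,|\chi'(s')|\,ds'.
\end{equation}
This proves the first inequality in \eqref{h1}.

By \eqref{D}, $\rho_D\le\rho_0|\om|/|D|\le\rho^*$. Thus $\rho\le R$ a.e., by the definition of $R$. It follows that
\[
|\om|\,|\rho_D-\rho_0|=\Big|\int_{\om\setminus D}(\rho_D-\rho)\Big|\le R\,|\om\setminus D|\le\eta|\om|.
\]
Finally, let $z_0$ be the minimum on the left of \eqref{h2}. By \eqref{h1}, $\rho\ge z_0$ a.e. Taking $s$ in \eqref{ray} so small that $\chi(s)=1$, we obtain $\min p\le p(\rho_D)-\Lambda z_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Proposition \ref{rigid}, it suffices to choose $\eta$ and $\Lambda$ so that \eqref{hyd} has no solution.

(i) Choose $\eta,\kappa>0$ such that $p\le-\kappa$ at all points within distance $\eta$ of $I$. Since $p(0)=0$, the number $z_\kappa=\min\{z:p(z)\le-\kappa\}$ is positive. Take $\Lambda=|\min p|/z_\kappa$. A solution of \eqref{hyd} would have $p(\rho_D)\le-\kappa$ by \eqref{h1}. Then \eqref{h2} would give
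\[
|\min p|=\Lambda z_\kappa\le-\kappa+|\min p|,
\]
which is false.

(ii) Near $\rho_s$ the function $p(z)-p(\rho_s)$ is comparable to $|z-\rho_s|^2$, and away from $\rho_s$ it is bounded below by a positive constant. Hence there is $A>0$ such that, for all small $\eta$,
\[
|z'-\rho_s|\le\eta\ \text{ and }\ p(z)\le p(z')\quad\Longrightarrow\quad|z-\rho_s|\le A|z'-\rho_s|.
\]
Fix such an $\eta$ with $(A+1)\eta<|\om|$, so that $A|\om\setminus D|<|D|$. If $\rho$ solves \eqref{hyd} with $\rho_0=\rho_s$, then by \eqref{h1},
\[
|D|\,|\rho_D-\rho_s|=\Big|\int_{\om\setminus D}(\rho-\rho_s)\Big|\le A|\om\setminus D|\,|\rho_D-\rho_s|.
\]
Thus $\rho_D=\rho_s$, and \eqref{h2} reads $\Lambda\rho_s\le0$. So \eqref{hyd} has no solution for any $\Lambda>0$. Since $v$ and $\chi$ are now fixed, the forces tend to zero in $C^\infty$ as $\Lambda,\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
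The function $p_0(z)=(\g-1)z^\g+H_1(c_0)z$ satisfies \eqref{P}, and $p_0(\rho_0)<0$ by \eqref{neg}. Choose $\eta$ and $\Lambda$ as in the proof of Theorem \ref{t1}(i), for the pressure $p_0$ and $I=\{\rho_0\}$. This fixes $\Gamma$, and hence the constants $C_*$ and $L$ of Lemma \ref{l2}.

Assume \eqref{L}, let $(\rho,u,\mu,c)$ be a weak solution, and put $w=u-U$. We repeat the derivation of \eqref{rel}. The energy inequality now contains $\|\na\mu\|_2^2$, and the momentum equation contains $\mathbb S_c$, for which $\mathbb S_c:\na U=-\na c\otimes\na c:\na U$. We obtain
\begin{align*}
\A(w,w)+\|\na\mu\|_2^2&\le-\int\rho(w\cdot\na U)\cdot w-\int\na c\otimes\na c:\na U\\
&\le\ep\|\na v\|_\infty\big(\|\rho\|_{3/2}\|w\|_6^2+\|\na c\|_2^2\big)\\
&\le C\ep\big(\|\na w\|_2^2+\|\na\mu\|_2^2\big),
\end{align*}
where the last line follows from Lemma \ref{l2} and $C$ does not depend on $\ep$. For small $\ep$ we conclude that $u=U$ and $\na\mu=0$. By \eqref{cmu} and the mass constraints, $c=c_0$. Then $\mathbb S_c=0$ and $p=p_0(\rho)$. As at the end of the proof of Proposition \ref{rigid}, $\rho$ solves \eqref{hyd} with the pressure $p_0$. This is impossible by the choice of $\eta$ and $\Lambda$.
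\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Take $\Lambda=0$ and $\ep$ small, and apply Proposition \ref{rigid} and \eqref{h1}.
\end{proof}

\begin{remark}\label{foam}
In the setting of Theorem \ref{t1}, let $\rho_1$ be the largest zero of $p$. Then $\rho_1>\rho_0$, so for small $\eta$ there are sets $G\subset D$ with $\rho_1|G|=m_1$. When $\ep=0$, each of them gives a stationary solution $\rho=\rho_1\mathbf 1_G$, $u=0$, which consists of liquid and vacuum. An arbitrarily weak stirring destroys all stationary solutions. For $\ep>0$ the pair $\rho=\rho_1\mathbf 1_{X_{\ep t}(G)}$, $u=U$ solves the time-dependent equations instead.
\end{remark}

\section{The evolutionary problem}

In this section we show that the lack of compactness seen in Remark \ref{foam} is shared by all solutions of
\begin{equation}\label{ev}
\left\{\begin{aligned}
&\p_t\rho+\div(\rho u)=0,\\
&\p_t(\rho u)+\div(\rho u\otimes u)+\na p(\rho)=\div\mathbb S_{ns}+\rho g_1+g_2,\qquad u|_{\p\om}=0,
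\end{aligned}\right.
\end{equation}
with given mass and bounded initial energy. As in \cite{F02}, we assume that $p\in C^1([0,\infty))$, $p(0)=0$, and
\begin{equation}\label{P2}
a_3^{-1}z^{\g-1}-a_4\le p'(z)\le a_3z^{\g-1}+a_4,\qquad\g>\tfrac32,\quad a_3,a_4>0.
\end{equation}
Let
\[
F(z)=z\int_1^z\frac{p(s)}{s^2}\,ds,\qquad\mathcal E(t)=\int\tfrac12\rho|u|^2+F(\rho).
\]
A global finite energy weak solution is a pair $(\rho,u)$ with constant mass $m_1$ such that, for every $T>0$,
\[
0\le\rho\in C([0,T];L^1)\cap L^\infty(0,T;L^\g),\qquad u\in L^2(0,T;H_0^1),
\]
and the following hold. The equations \eqref{ev} are satisfied weakly, together with the initial data. The renormalized equation
\[
\p_tb(\rho)+\div(b(\rho)u)+\big(b'(\rho)\rho-b(\rho)\big)\div u=0
\]
is satisfied for all $b\in C^1$ that are constant for large arguments. For a.e.\ $t>0$,
\[
\mathcal E(t)+\int_0^t\A(u,u)\le\mathcal E(0)+\int_0^t\!\!\int(\rho g_1+g_2)\cdot u.
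\]
In smooth domains such solutions exist for all initial data of finite energy \cite{F02,F04}.

\begin{theorem}\label{t5}
Let $\om\subset\R^3$ be a bounded domain. Assume \eqref{P2} and $p(\rho_0)<0$, and let $E_0\in\R$. There are time-independent fields $g_1,g_2,U\in C_0^\infty(\om,\R^3)$ such that every global finite energy weak solution of \eqref{ev} with mass $m_1$ and $\mathcal E(0)\le E_0$ satisfies
\[
\int_0^\infty\|\na(u-U)\|_2^2\,dt<\infty,
\]
and, for every compact set $\mathcal K\subset L^1(\om)$,
\begin{equation}\label{dens}
\lim_{T\to\infty}\frac1T\big|\{t\in[0,T]:\ \rho(t)\in\mathcal K\}\big|=0.
\end{equation}
In particular, none of these densities converges in $L^1$, or is periodic or almost periodic in $L^1$.
\end{theorem}

For $p=\rho^\g$ with $\g>\frac53$, in contrast, the density is asymptotically compact for all bounded forces \cite{FP}.

\begin{proof}
Choose $\eta$ and $\Lambda$ as in the proof of Theorem \ref{t1}(i) with $I=\{\rho_0\}$, so that \eqref{hyd} has no solution. Let $Y_t=X_{\ep t}$ be the flow of $U$, and let $w=u-U$.

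\smallskip
{\it Step 1. Uniform bounds.}
Test the momentum equation with $U$ and the continuity equation with $\frac12|U|^2-\Phi$, and combine the results with the energy inequality. The computation that led to \eqref{rel} gives, for a.e.\ $t$,
\begin{equation}\label{relt}
\mathcal R(t)+\int_0^t\A(w,w)\le\mathcal R(0)-\int_0^t\!\!\int\rho(w\cdot\na U)\cdot w,
\end{equation}
where $\mathcal R=\int\frac12\rho|w|^2+F(\rho)-\rho\Phi$. We have $F(z)\ge C^{-1}z^\g-C$, and $\mathcal R(0)\le C_0$ with $C_0$ independent of $\ep\le1$. Hence there is $N_0$, independent of $\ep$, such that $\mathcal R(t)\le C_0$ implies $\|\rho(t)\|_{3/2}\le N_0$.

Fix $\ep$ so small that $\|\rho\|_{3/2}\le2N_0$ implies $\int\rho|w|^2|\na U|\le\frac12\A(w,w)$. The function $t\mapsto\|\rho(t)\|_{3/2}$ is continuous because $\g>\frac32$. As long as it stays below $2N_0$, \eqref{relt} shows that it is at most $N_0$. It is therefore at most $N_0$ for all time, and
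\begin{equation}\label{bd}
\operatorname*{ess\,sup}_{t>0}\int\big(\rho^\g+\rho|u|^2\big)+\int_0^\infty\|\na w\|_2^2\,dt\le C.
\end{equation}
We also use the local pressure estimate (see \cite[Chapter 5]{F04}), obtained by testing the momentum equation with a cut-off of $\na\Delta^{-1}\rho^\theta$. It requires the growth of $p$ and the bounds \eqref{bd}, but no monotonicity. It gives $\theta>0$ such that
\begin{equation}\label{pe}
\sup_{t\ge1}\int_t^{t+1}\!\!\int_G\rho^{\g+\theta}<\infty\qquad\text{for every compact }G\subset\om.
\end{equation}

{\it Step 2. Strong limit points.}
Suppose that $T_n\to\infty$ and $\rho(T_n)\to r$ in $L^1$. We claim that
\begin{equation}\label{sh}
\rho(T_n+t)\to r\circ Y_{-t}\quad\text{in }L^1\qquad\text{for every }t\ge0,
\end{equation}
and that $r$ is not constant on $D$.

Let $\rho_n,u_n,w_n$ be the functions shifted in time by $T_n$. By \eqref{bd}, $w_n\to0$ in $L^2(0,\infty;H_0^1)$. For $\phi\in C_0^\infty(\om)$ the function $\psi(t)=\phi\circ Y_{-t}$ satisfies $\p_t\psi+U\cdot\na\psi=0$. The renormalized equation then gives
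\begin{align*}
&\int b(\rho_n(t))\psi(t)-\int b(\rho_n(0))\phi\\
&\qquad=\int_0^t\!\!\int b(\rho_n)w_n\cdot\na\psi-\big(b'(\rho_n)\rho_n-b(\rho_n)\big)\psi\div w_n\ \to\ 0.
\end{align*}
So $b(\rho_n(t))\circ Y_t\rightharpoonup b(r)$ in $L^2$. The same holds for $b^2$, and hence the convergence is strong. Taking for $b$ truncations of the identity and using the $L^\g$ bound, we obtain \eqref{sh}.

Suppose that $r$ is constant on $D$. Then $r\circ Y_{-t}=r$, since the flow fixes the points outside $D$. Thus $\rho_n\to r$ in $L^1((0,1)\times\om)$. By \eqref{bd}, $\rho_nu_n\to rU$ and $\rho_nu_n\otimes u_n\to rU\otimes U$ in the same space. By \eqref{pe}, $p(\rho_n)\to p(r)$ in $L^1_{loc}$. Passing to the limit in \eqref{ev}, we find $\div(rU)=0$ and $\na p(r)=r\na\Phi$. So $r$ solves \eqref{hyd}, which is impossible.

\smallskip
{\it Step 3. Proof of \eqref{dens}.}
Let $r$ be a limit point as in Step 2. Choose $k$ such that $\min(r,k)$ is not constant on $D$, and let $h\ne0$ be this function minus its mean over $D$. By \eqref{wm}, $h\circ Y_{-s_n}\rightharpoonup0$ in $L^2(D)$, where $s_n=t_n/\ep$. After passing to a subsequence, the scalar product of any two of these functions is at most $\frac12\|h\|_{L^2(D)}^2$. Their differences are bounded by $k$, so for $i\ne j$,
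\begin{equation}\label{sep}
\|r\circ Y_{-s_i}-r\circ Y_{-s_j}\|_1\ge\frac1k\|h\circ Y_{-s_i}-h\circ Y_{-s_j}\|_{L^2(D)}^2\ge\frac1k\|h\|_{L^2(D)}^2=:4d_r.
\end{equation}
Let $\mathcal T_r=\{t\ge0:\rho(t)\in\mathcal K,\ \|\rho(t)-r\|_1<d_r\}$, and fix $N\in\mathbb N$. There is $T_0$ such that
\begin{equation}\label{near}
\|\rho(t+s_i)-r\circ Y_{-s_i}\|_1<2d_r\qquad\text{for }t\in\mathcal T_r,\quad t\ge T_0,\quad i\le N.
\end{equation}
Otherwise \eqref{near} would fail for one index $i$ along times $T_n\to\infty$ in $\mathcal T_r$. By the compactness of $\mathcal K$ we could assume $\rho(T_n)\to r'$ with $\|r'-r\|_1\le d_r$. This contradicts \eqref{sh} for $r'$, because $Y_{-s_i}$ preserves measure.

By \eqref{sep} and \eqref{near}, the $N$ translates $s_i+(\mathcal T_r\cap[T_0,\infty))$ are pairwise disjoint. So the upper density of $\mathcal T_r$ is at most $1/N$. Since $N$ is arbitrary, $\mathcal T_r$ has density zero.

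The limit points of $\rho(t)$, $t\to\infty$, that lie in $\mathcal K$ form a compact set, possibly empty. Cover it by finitely many open balls in $L^1$, centered at such points $r$ and of radii $d_r$. By the compactness of $\mathcal K$, every sufficiently large $t$ with $\rho(t)\in\mathcal K$ belongs to one of the corresponding sets $\mathcal T_r$. This proves \eqref{dens}.
\end{proof}

\end{document}
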